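# Tight Bounds for Approximating the Longest Increasing Subsequence in Any Order

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the space needed to $(1+\epsilon)$-approximate the length of the *longest increasing subsequence* of $n$ numbers that are not necessarily read from left to right. Li and Zheng (2023) conjectured that deterministic algorithms need $\Omega_\epsilon(\sqrt n)$ space in every streaming order. They also asked for lower bounds for approximate and for nondeterministic read-once branching programs.

We prove the conjecture and determine the complexity of each order up to a constant factor. For $\frac1n\le\epsilon<\frac12$, the optimal deterministic one-pass algorithm for an order $\pi$ uses
$$\Theta\left(\left(\sqrt{n/\epsilon}+w(\pi)\right)\log n\right)$$
bits, where $w(\pi)$ is the largest number of read positions that ever lie between two unread ones. We then show that $\Omega(\sqrt{n/\epsilon})$ bits remain necessary when the order is chosen adaptively, or even nondeterministically. This bound also holds for large approximation factors and is tight up to an $O(\log n)$ factor.

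## 1 Introduction

The length of the longest increasing subsequence is a basic measure of how sorted a sequence is. Its deterministic streaming complexity is well understood when the entries arrive from left to right, which we call the *natural order*. For constant $\epsilon$, about $\sqrt n$ words are sufficient [GJKK07] and necessary [GG10, EJ08].

The entries need not arrive in this order. A network may permute them, and an algorithm that can fetch each entry once may choose the order itself. One can then ask which orders are expensive, and whether any order is cheaper than the natural one.

For $x\in[M]^n$, let $\mathsf{LIS}(x)$ be the length of a longest strictly increasing subsequence of $x$.

**Problem 1 (Approximate LIS in order $\pi$).** Let $\pi$ be a permutation of $[n]$. Given the stream $(\pi_1,x_{\pi_1}),\dots,(\pi_n,x_{\pi_n})$, output a number $L$ with $L\le \mathsf{LIS}(x)\le(1+\epsilon)L$.

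Li and Zheng [LZ23] proved lower bounds for two families of interleaved orders and made the following conjecture.

**Conjecture** ([LZ23, Conjecture 1.1])**.** For every order $\pi$, a deterministic one-pass algorithm for Problem 1 needs $\Omega_\epsilon(\sqrt n)$ space.

They also asked whether any order allows a deterministic constant-factor approximation in $o(\sqrt n)$ space, and what can be proved about approximation when the order is adaptive. We prove the conjecture and answer both questions.

Throughout, $n$ is sufficiently large and logarithms are in base two. In our lower bounds and reductions, the transitions of a streaming algorithm may depend arbitrarily on the order and on the current time. Randomized algorithms succeed with probability at least $\frac23$.

### 1.1 Our Contributions

#### One pass in a fixed order.

At any moment of the stream, call a position *interior* if it has been read and there are unread positions on both sides of it. The *width* $w(\pi)$ is the largest number of interior positions at any moment. For example, the natural order has width $0$, while reading all odd positions first gives width about $n/2$. We show that the width determines the cost of an order.

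**Theorem 1.** *Let $\frac1n\le\epsilon<\frac12$ and $M=n^2$. For every order $\pi$, the deterministic one-pass space complexity of Problem 1 is $\Theta\big((\sqrt{n/\epsilon}+w(\pi))\log n\big)$ bits. The implied constants are absolute.*

The proof shows that the natural order is essentially the easiest for randomized algorithms as well.

**Theorem 2.** *Let $0\le\epsilon<\frac12$ and $M=n^2$. Suppose a randomized one-pass algorithm solves Problem 1 in order $\pi$ using $S$ bits. Then $S=\Omega(w(\pi)\log n)$. Moreover, $O(S)$ bits suffice for a randomized $(1+\epsilon)$-approximation in the natural order on sequences in $[M]^{\lfloor n/4\rfloor}$ that begin with $1$. In particular, computing $\mathsf{LIS}$ exactly in one pass takes $\Omega(n)$ bits in every order, even with randomization.*

#### Adaptive orders and multiple passes.

A *query-once* algorithm chooses the next position based on what it has seen, but never reads a position twice. Such algorithms are modeled by read-once branching programs, whose space is the logarithm of their size. Our bound for this model allows nondeterminism and large $\epsilon$, and needs only an alphabet of size $n$.

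**Theorem 3.** *Let $\frac1n\le\epsilon\le n/\log^3 n$ and $M=n$. There is an $\ell=\Theta(\sqrt{n/\epsilon})$ with the following property. Any nondeterministic read-once branching program that accepts all $x$ with $\mathsf{LIS}(x)\le\ell$ and rejects all $x$ with $\mathsf{LIS}(x)>(1+\epsilon)\ell$ has size $2^{\Omega(\sqrt{n/\epsilon})}$. Hence any deterministic query-once $(1+\epsilon)$-approximation uses $\Omega(\sqrt{n/\epsilon})$ bits.*

For every $\epsilon$ in this range, Algorithm 1 in the natural order matches the space bound up to an $O(\log n)$ factor. The argument also applies when each entry is read several times.

**Theorem 4.** *Let $M=n$, and consider a deterministic $R$-pass algorithm that $(1+\epsilon)$-approximates $\mathsf{LIS}$ using $S$ bits.*

1. *If $\frac1n\le\epsilon\le n/\log^3n$ and all passes use the same arbitrary order, then $S=\Omega\big(\frac1R\sqrt{n/\epsilon}\big)$.*
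2. *If $R$ and $\epsilon>0$ are constants and each pass uses its own fixed order, then $S=\Omega(n^{1/(R+1)})$.*

We do not know whether the second bound is tight for $R\ge2$. Our results also do not determine the randomized complexity of approximation in the natural order. Table 1 compares our bounds with those of [LZ23].

| Setting | Previous bound [LZ23] | New bound |
|---|---|---|
| Deterministic, approximate, one pass | Lower bounds for interleaved orders | $\Theta\big((\sqrt{n/\epsilon}+w(\pi))\log n\big)$ for every order |
| Query-once | $\Omega(n)$ for deterministic exact computation | $\Omega(\sqrt{n/\epsilon})$ for approximation, even with nondeterminism |
| Randomized, exact, one pass | Lower bounds for interleaved orders | $\Omega(n)$ for every order |

*Table 1: Space in bits for the length of the longest increasing subsequence.*

### 1.2 Our Techniques

At every moment, the read positions consist of a prefix, a suffix, and the interior. We summarize the prefix by a histogram that approximates, for each value $v$, the longest increasing subsequence with entries at most $v$. This uses the thinning technique of Gopalan, Jayram, Krauthgamer and Kumar [GJKK07]. We summarize the suffix symmetrically and store the interior explicitly. The error of each histogram is bounded for all $v$ at once, so the two can be composed when the stream ends.

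Conversely, we show that every order contains $\lfloor n/4\rfloor$ positions on which it differs from the natural order, or its reverse, only by displacements of $O(w(\pi))$. A buffer of $O(w(\pi))$ entries therefore converts an algorithm for $\pi$ into one for the natural order.

### 1.3 Lower Bounds

#### One pass in a fixed order.

Suppose the entries read so far are decreasing. Two unread positions on opposite sides of the interior can then be used to compare any one interior entry with any threshold. This forces the algorithm to use $\Omega(w(\pi)\log n)$ bits, which pays for the buffer above. It then suffices to prove a lower bound in the natural order.

#### Adaptive orders and multiple passes.

Here we cannot in general fit the instance to the order. Instead, we draw every entry independently from a hidden random set of $m$ values. Such a sequence has no increasing subsequence longer than $m$, yet any $m/4$ of its entries have high entropy.

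We cut the computation into $t=\Theta(n/m)$ phases and fix the memory states between them. If the memory is much smaller than $m$, then each phase has many positions that could hold at least half of the symbols without changing these states. We alter the phases independently and plant an increasing subsequence of length $\Omega(t)$, with at most one entry from each phase. Balancing $t$ against $\epsilon m$ gives $m=\Theta(\sqrt{n/\epsilon})$.

### 1.4 Related Work

In the natural order, the algorithm of [GJKK07] uses $O(\sqrt{n/\epsilon}\log n)$ bits. Gál and Gopalan [GG10] and Ergün and Jowhari [EJ08] proved deterministic $\Omega(\sqrt n)$ lower bounds, and [GG10] obtained the sharper bound $\Omega\big(\frac1R\sqrt{n/\epsilon}\log\frac{M}{\epsilon n}\big)$ for $R$ passes. The idea of splicing many inputs with the same memory states to create a long increasing subsequence is due to these two papers. Since every order has a monotone subsequence of length $\sqrt n$, their results imply an $\Omega(n^{1/4})$ bound for an arbitrary fixed order.

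For randomized algorithms in the natural order, Sun and Woodruff [SW07] showed that exact computation takes $\Omega(n)$ bits. Chakrabarti [Cha12] showed that the communication problems behind the deterministic approximation bounds have efficient randomized protocols. Lower bounds against white-box adversaries appear in [GKSY26].

Li and Zheng [LZ23] introduced the study of other orders and of query-once algorithms for this problem, and theirs is the closest work to ours. Some limit on rereading is necessary for Theorems 3 and 4, since with unrestricted access a deterministic $(1+o(1))$-approximation takes polylogarithmic space and polynomial time [CFH+21].

Our proofs also use the $\mathsf{IndexGreater}$ lower bound of Braverman, Grigorescu, Lang, Woodruff and Zhou [BGL+18], and the standard method of cutting a branching program at intermediate nodes [BRS93].

## 2 Histogram Data Structure

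We first describe the summary used for the prefix and the suffix. It is a version of the algorithm of [GJKK07], stated with the guarantee that we need for composition.

**Definition 5.** The *profile* of a sequence $y$ over $[M]$ is the function $f$ on $\{0,\dots,M\}$ for which $f(v)$ is the length of a longest increasing subsequence of $y$ with all entries at most $v$.

Appending $a$ to $y$ replaces $f$ by $U_af$, where
$$(U_af)(v)=\begin{cases}f(v)&\text{if }v<a,\\ \max\{f(v),\,f(a-1)+1\}&\text{if }v\ge a.\end{cases}$$

A *histogram* with parameter $B$ is a nondecreasing integer function $h$, initially zero, stored as the list of its jumps. To *insert* $a$, we replace $h$ by $U_ah$. After every $B$ insertions, we round all values of $h$ down to multiples of $\Delta=\lceil h(M)/B\rceil$. We also record the largest value $\lambda$ that $h(M)$ has ever taken.

**Lemma 6.** *The histogram always has at most $2B$ jumps. After inserting a sequence $y$ with length $j$ and profile $f$, we have $\lambda\le\mathsf{LIS}(y)$ and, for all $v$,*
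$$f(v)-\frac{j\lambda}{B^2}\le h(v)\le f(v).$$

**Proof.** We always have $h(0)=0$. After a rounding, the values of $h$ lie in $\{0,\Delta,\dots,B\Delta\}$, so there are at most $B$ jumps. Inserting $a$ can create a new jump only at $a$. This proves the first claim.

The operator $U_a$ is monotone and commutes with adding a constant. Thus an insertion preserves any inequality of the form $f-e\le h\le f$. A rounding lowers each value by at most $\Delta-1\le\lambda/B$, and there are at most $j/B$ roundings. Finally, $\lambda\le\mathsf{LIS}(y)$ because at all times $h$ is at most the profile of the current prefix of $y$. ∎

## 3 Streams in Arbitrary Order

### 3.1 The Algorithm

> **Algorithm 1:** $(1+\epsilon)$-approximation of $\mathsf{LIS}$ in any order
>
> 1. Create histograms $h$ and $h'$ with parameter $B=\lceil\sqrt{n/\epsilon}\,\rceil$ and recorded maxima $\lambda$ and $\lambda'$. Set $i\gets1$ and $j\gets n$.
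> 2. For each arriving pair $(p,x_p)$:
>    - Add the pair to a buffer.
>    - While position $i$ is in the buffer, remove it, insert $x_i$ into $h$, and set $i\gets i+1$.
>    - While position $j$ is in the buffer, remove it, insert $M+1-x_j$ into $h'$, and set $j\gets j-1$.
> 3. Output $L=\max\big\{\lambda,\ \lambda',\ \max_{0\le v\le M}\big(h(v)+h'(M-v)\big)\big\}$.

**Lemma 7.** *For $0<\epsilon\le n$ and $M\le n^2$, Algorithm 1 solves Problem 1 using $O\big((\sqrt{n/\epsilon}+w(\pi))\log n\big)$ bits.*

**Proof.** Between arrivals, the buffer holds exactly the interior positions. The space bound therefore follows from Lemma 6.

At the end, $h$ has received a prefix of $x$. The histogram $h'$ has received the remaining suffix, reversed and with its values complemented. Let $f$ and $f'$ be the profiles of these two inserted sequences. Then $f'(M-v)$ is the length of a longest increasing subsequence of the suffix with all entries greater than $v$. Hence
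$$\mathsf{LIS}(x)=\max_{0\le v\le M}\big(f(v)+f'(M-v)\big).$$
The two inserted sequences have total length $n$, so Lemma 6 gives
$$L\le\mathsf{LIS}(x)\le L+\frac{n}{B^2}\max\{\lambda,\lambda'\}\le(1+\epsilon)L.\qquad∎$$

### 3.2 Reduction to the Natural Order

We will repeatedly pad sequences as follows.

**Fact 8.** *If a sequence over $[M]$ begins with $1$, then inserting further copies of $1$ anywhere does not change its $\mathsf{LIS}$.*

Indeed, an increasing subsequence can contain a $1$ only as its first entry. That entry can be replaced by the first entry of the original sequence.

**Lemma 9.** *Suppose a one-pass algorithm solves Problem 1 in order $\pi$ using $S$ bits. Then a one-pass algorithm in the natural order achieves the same guarantee on all $y\in[M]^{\lfloor n/4\rfloor}$ with $y_1=1$, using $S+3w(\pi)\lceil\log M\rceil$ bits. It is deterministic if the given algorithm is.*

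**Proof.** Write $w=w(\pi)$, and let $e=\pi_n$ be the position read last. Reversing the positions and complementing the values preserves both $\mathsf{LIS}$ and the width, so we may assume $e\ge n/2$.

Call a pair $p<q$ in $[e]$ *inverted* if $q$ is read before $p$. Just before a position $p<e$ is read, both $p$ and $e$ are unread, so at most $w$ positions between them have been read. Hence there are at most $we$ inverted pairs.

Call $q\in[e]$ *early* if it is read before some $p<q-3w$. Just before this $p$ is read, $q$ has been read, and at least $2w+1$ positions in $[p,q)$ are still unread. Thus each early position is the larger member of at least $2w+1$ inverted pairs. It follows that at most $we/(2w+1)<e/2$ positions are early.

Choose positions $q_1<\dots<q_{\lfloor n/4\rfloor}$ in $[e]$ that are not early. Set $x_{q_i}=y_i$, and set all other entries of $x$ to $1$. By Fact 8, $\mathsf{LIS}(x)=\mathsf{LIS}(y)$.

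As $y$ arrives, we feed $x$ to the given algorithm in order $\pi$. We pause whenever the next entry has not yet arrived, and we buffer the entries that have arrived but have not been fed. Suppose we pause at position $q$. Every buffered position $p$ is smaller than $q$ and comes after $q$ in $\pi$. Since $q$ is not early, $p\ge q-3w$. The buffer therefore holds at most $3w$ values. Their positions are determined by $\pi$ and the current time, so they need not be stored. ∎

## 4 Lower Bounds

### 4.1 Flat and Steep Sequences

Our deterministic lower bounds come from one promise problem. Let $\Gamma=[m]\times[N]$. We say that a symbol $(c,h)\in\Gamma$ has *color* $c$ and *height* $h$.

**Definition 10.** A sequence over $\Gamma$ is *flat* if any two entries of the same color have the same height. It is *$g$-steep* if it has a subsequence of $g$ entries with the same color and strictly increasing heights.

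Define *separators* $s_c=(c-1)(N+1)+1$ for $c\in[m]$, and encode the symbol $(c,h)$ by the integer $s_c+h$. For $z\in\Gamma^k$ with entrywise encoding $\bar z$, let
$$E(z)=s_1\cdots s_m\circ\bar z\circ s_1\cdots s_m.$$
This sequence has length $k+2m$, has entries in $[m(N+1)]$, and begins with $1$. By Fact 8, we may pad it with ones to any greater length.

**Lemma 11.** *Let $g=\lfloor\epsilon(m+1)\rfloor+2$. If $z$ is flat, then $\mathsf{LIS}(E(z))\le m+1$. If $z$ is $g$-steep, then $\mathsf{LIS}(E(z))>(1+\epsilon)(m+1)$.*

**Proof.** Let $z$ be flat, and consider an increasing subsequence of $E(z)$. If it avoids $\bar z$, its length is at most $m$. Otherwise, let $c\le c'$ be the colors of its first and last entries in $\bar z$. It has at most $c$ entries before $\bar z$, at most $c'-c+1$ entries in $\bar z$, and at most $m-c'$ entries after $\bar z$. The total is at most $m+1$.

Now let $z$ be $g$-steep in color $c$. Take $s_1,\dots,s_c$, then the $g$ entries of color $c$, and then $s_{c+1},\dots,s_m$. This subsequence is increasing and has length $m+g>(1+\epsilon)(m+1)$. ∎

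Thus a $(1+\epsilon)$-approximation cannot give the same output on the encodings of a flat sequence and a $g$-steep sequence.

Except in part 2 of Theorem 4, we use the parameters
$$b=\left\lfloor\frac{\sqrt{n/\epsilon}}{400}\right\rfloor,\qquad m=4b,\qquad g=\lfloor\epsilon(m+1)\rfloor+2.\tag{1}$$
For $\frac1n\le\epsilon\le n/\log^3n$, they satisfy
$$b=\Omega(\log^{3/2}n)\qquad\text{and}\qquad gm\le2\epsilon m^2+2m\le\frac{2n}{10^4}+\frac{2n}{100}\le\frac n{40}.\tag{2}$$

### 4.2 One Pass in a Fixed Order

We first show that the interior must be stored.

**Definition 12.** In the $\mathsf{IndexGreater}$ problem, Alice holds $a_1,\dots,a_w\in[2^d]$, while Bob holds $j\in[w]$ and $y\in[2^d]$. After one message from Alice, Bob must decide whether $a_j>y$.

The next lemma is proved in [BGL+18] by a reduction from the augmented index problem [MNSW95].

**Lemma 13** ([BGL+18, Section 5.1])**.** *The randomized one-way communication complexity of $\mathsf{IndexGreater}$ is $\Omega(wd)$.*

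**Lemma 14.** *For $0\le\epsilon<\frac12$ and $M=n^2$, any randomized one-pass algorithm for Problem 1 in order $\pi$ uses $\Omega(w(\pi)\log n)$ bits.*

**Proof.** Assume $w=w(\pi)\ge1$. At some moment, there are unread positions $p,q$ and read positions $p_1,\dots,p_w$ with $p<p_1<\dots<p_w<q$. Take an instance of $\mathsf{IndexGreater}$ with $d=\lfloor\log n\rfloor-1$, and set
$$x_{p_i}=(n-p_i)n+a_i\ \text{ for }i\in[w],\qquad x_p=(n-p_j)n+y,\qquad x_q=(n-p_j)n+n.$$
Every other position $u$ receives $(n-u)n+1$. Alice runs the algorithm up to the chosen moment and sends its state to Bob, who finishes the stream.

The entries other than $x_p$ and $x_q$ are strictly decreasing, and $x_p<x_q$. So $\mathsf{LIS}(x)\in\{2,3\}$, and an increasing subsequence of length three must use both $p$ and $q$. Entries before $p$ exceed $x_q$, and entries after $q$ are below $x_p$. The third entry must therefore have a value between $x_p$ and $x_q$, and the only candidate is $x_{p_j}$.

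Hence $\mathsf{LIS}(x)=3$ exactly when $a_j>y$. Since $1+\epsilon<\frac32$, Bob learns the answer from the output, and Lemma 13 applies. ∎

Next we treat the natural order. A bound of this form is due to Gál and Gopalan [GG10]. We give a short proof of the version that we need.

**Lemma 15.** *Let $\frac1n\le\epsilon\le n/\log^3n$. Any deterministic one-pass $(1+\epsilon)$-approximation in the natural order, for sequences in $[n^2]^{\lfloor n/4\rfloor}$ that begin with $1$, uses $\Omega(\sqrt{n/\epsilon}\log n)$ bits.*

**Proof.** Use the parameters (1), and set
$$r=8g,\qquad \eta=\frac1{8r},\qquad N=\lfloor n^2/m\rfloor-1.$$
By (2), $\eta N\ge n^2/(128gm)\ge n/4$. For $z\in\Gamma^{rm}$, the sequence $E(z)$ has entries in $[n^2]$ and length at most $9gm\le\lfloor n/4\rfloor$. It is therefore a valid input once we append ones.

Suppose that the algorithm uses $S\le\frac m2\log\frac n4-m-1$ bits. For $X\in[N]^m$, let $Z(X)$ be the block $(1,X_1),\dots,(m,X_m)$. Let $\sigma_i(X)$ be the state after the opening separators and $i$ encoded copies of $Z(X)$. The *$i$-class* of $X$ is the set of all $Y$ with $\sigma_i(Y)=\sigma_i(X)$. Call a color $c$ *$i$-heavy* for $X$ if more than an $\eta$ fraction of this class has $Y_c=X_c$, and *$i$-light* otherwise.

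We first show that light colors are common. A vector with at least $m/2$ heavy colors is specified by its class, a set of $m/2$ heavy colors, and its coordinates. Each coordinate in the set has at most $1/\eta$ possible values. The fraction of such vectors is therefore at most
$$2^{S}\cdot2^m\cdot(\eta N)^{-m/2}\le\tfrac12.$$
Thus for each $i$, a uniform color is $i$-light for a uniform vector with probability at least $\frac14$.

We now define a permutation $\varphi_{i,c}$ of $[N]^m$. Sort each $i$-class $C$ by coordinate $c$, and move each member $\lfloor\eta|C|\rfloor$ places forward cyclically. This permutation has three properties:

- It preserves $\sigma_i$.
- At most an $\eta$ fraction of the vectors wrap around the end of their class.
- If $X$ does not wrap around, then coordinate $c$ does not decrease. If in addition $c$ is $i$-light for $X$, then it strictly increases, since at most $\lfloor\eta|C|\rfloor$ members of $C$ share the value $X_c$.

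Choose $c$ and $X^1$ uniformly and independently, and let $X^{i+1}=\varphi_{i,c}(X^i)$ for $i<r$. Each pair $(c,X^i)$ is uniform because the maps are permutations. Let $\Lambda$ count the indices $i<r$ for which $c$ is $i$-light for $X^i$. Then $\mathbf E[\Lambda]\ge(r-1)/4$.

Some step wraps around with probability at most $r\eta=\frac18$, and these outcomes contribute at most $(r-1)/8$ to $\mathbf E[\Lambda]$. Hence there is an outcome with no wraparound and $\Lambda\ge(r-1)/8\ge g-1$. For this outcome, $Z(X^1)\circ\cdots\circ Z(X^r)$ is $g$-steep.

Since $\sigma_i(X^i)=\sigma_i(X^{i+1})$, induction shows that the state after the first $i$ blocks of this sequence is $\sigma_i(X^i)$. The algorithm therefore gives the same output as on $r$ copies of $Z(X^r)$, which form a flat sequence. This contradicts Lemma 11, so $S=\Omega(m\log n)$. ∎

**Proof of Theorem 1.** The upper bound is Lemma 7. For the lower bound, consider a deterministic algorithm that uses $S$ bits. Lemma 14 gives $w(\pi)\log n=O(S)$. Lemmas 9 and 15 give
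$$\sqrt{n/\epsilon}\,\log n=O\big(S+w(\pi)\log n\big)=O(S).$$
Adding the two bounds proves the theorem. ∎

**Proof of Theorem 2.** The first claim is Lemma 14. It implies that the algorithm of Lemma 9 uses $O(S)$ bits, which is the second claim.

For the last claim, we use the result of [SW07] that randomized exact computation in the natural order takes $\Omega(k)$ bits on sequences of length $k$ over an alphabet of size at least $k$. Increasing all entries by one and prepending a $1$ raises $\mathsf{LIS}$ by exactly one. So this bound also holds for sequences that begin with $1$, and $S=\Omega(n)$. ∎

### 4.3 Adaptive Orders

We now prove a lemma that does not refer to any order of reading. Let $b$ and $g$ be positive integers, and set
$$m=4b,\qquad t=16g,\qquad k=tb,\qquad \Gamma=[m]\times[t].\tag{3}$$

**Definition 16.** A *patch* is a pair $(P,A)$ with $P\subseteq[k]$, $|P|=b$ and $A\subseteq\Gamma^P$. A sequence $z\in\Gamma^k$ *fits* the patch if $z|_P\in A$. A family $\mathcal F$ of patches is *certifying* if every flat $z\in\Gamma^k$ fits $t$ patches of $\mathcal F$ such that

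- their position sets partition $[k]$, and
- no sequence that fits all $t$ of them is $g$-steep.

**Lemma 17.** *Every certifying family has at least $(4/3)^{b/2}$ patches.*

**Proof.** For a patch $(P,A)$ and a position $p\in P$, let $V_p=\{a_p:a\in A\}$ be the set of symbols that the patch allows at $p$. Call $p$ *poor* if $|V_p|<|\Gamma|/2$, and *rich* otherwise. Call the patch *thin* if it has at least $b/2$ poor positions.

We first show that a thin patch fits few flat sequences. Choose heights $H_1,\dots,H_m\in[t]$ and colors $c_1,\dots,c_k\in[m]$, all uniformly and independently. The sequence with entries $z_p=(c_p,H_{c_p})$ is flat.

Fix a thin patch, and reveal the entries of $z$ at its poor positions one at a time. Condition on the entries revealed before $p$. They contain fewer than $b$ colors, so $c_p$ is one of these colors with probability at most $b/m=\frac14$. Each symbol of any other color equals $z_p$ with probability exactly $1/|\Gamma|$. Thus $z_p\in V_p$ with conditional probability at most $\frac14+\frac12$. It follows that $z$ fits the patch with probability at most $(3/4)^{b/2}$.

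Suppose that a certifying family has fewer than $(4/3)^{b/2}$ patches. By a union bound, some flat $z$ fits none of its thin patches. Fix the $t$ patches that Definition 16 provides for $z$, and define each $V_p$ using the one that contains $p$. At least $k/2$ positions are rich.

We now construct a $g$-steep sequence that fits these patches. Divide $[k]$ into $t$ *columns* of $b$ consecutive positions, so that $p$ lies in column $j(p)=\lceil p/b\rceil$. For $(c,u)\in[m]\times[t]$, define the *target* at $p$ to be the symbol
$$\big(c,\ 1+((u+j(p))\bmod t)\big).$$
If $(c,u)$ is uniform, then the target at each position is uniform in $\Gamma$. A rich position thus allows its target with probability at least $\frac12$. Hence we can fix $(c,u)$ so that at least $k/4$ positions allow their targets.

From these positions, greedily select a set with no two in the same patch and no two in the same column. Each selection removes at most $2b$ candidates, so we select at least $k/(8b)=2g$ positions.

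For each selected position $p$, replace $z$ on the patch $(P,A)$ containing $p$ by a member of $A$ that has the target at $p$. These patches are distinct and have disjoint position sets, so the resulting sequence $z'$ fits all $t$ patches.

The selected entries of $z'$ have color $c$ and lie in distinct columns. From left to right, their heights strictly increase, except at most once where $u+j(p)$ wraps around modulo $t$. They therefore form at most two increasing runs, one of which has length at least $g$. So $z'$ is $g$-steep, a contradiction. ∎

**Definition 18.** A *nondeterministic read-once branching program* is a directed acyclic multigraph with a designated source and sink. Each edge is either unlabeled or labeled with a test "$x_p=a$". No path from the source to the sink tests a position twice. The program *accepts* $x$ if all tests on some such path hold. Its *size* is its number of nodes.

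**Proof of Theorem 3.** Use the parameters (1) and (3), and let $\ell=m+1$. By (2), for $z\in\Gamma^k$ the sequence $E(z)$ has length $4gm+2m\le n$, and its entries are at most $m(t+1)\le17gm\le n$. We append ones to reach length $n$.

Consider a program of size $Q$ as in the statement. We fix the separators and the padding by erasing the labels of true tests on these positions and deleting the edges with false tests. At the other $k$ positions, we delete the edges that test for a value encoding no symbol. By Lemma 11, the resulting program on $\Gamma^k$ accepts every flat sequence and no $g$-steep sequence. We discard all nodes that lie on no path from the source to the sink.

We next arrange that all paths to a given node test the same positions. Let $P(v)$ be the set of positions tested on at least one path from the source to $v$, except that $P(\text{sink})=[k]$. For an edge from $u$ to $v$, we have $P(u)\subseteq P(v)$. If the edge tests $p$, then $p\notin P(u)$ by the read-once condition.

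Extend each such edge to a chain that also tests every remaining position of $P(v)\setminus P(u)$, using one parallel edge for each symbol of $\Gamma$. This does not change the set of accepted sequences. Edges with the same endpoints and the same tested position, if any, can share their chain. The new size is therefore at most $Q+Q^2k(k+1)\le(Qn)^2$. For every node $v$, old or new, all paths from the source to $v$ now test the same set $P(v)$, each position once.

Consider each pair of nodes $u,v$ such that $v$ is reachable from $u$ and $|P(v)\setminus P(u)|=b$. Form a patch with position set $P(v)\setminus P(u)$, consisting of the assignments spelled by paths from $u$ to $v$. There are at most $(Qn)^4$ such patches.

This family is certifying. Given a flat $z$, cut an accepting path for $z$ into $t$ pieces with $b$ tests each. Then $z$ fits the $t$ corresponding patches, and their position sets partition $[k]$. Any sequence that fits all of them has an accepting path through the same cut nodes, so it is not $g$-steep.

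Lemma 17 now gives $(Qn)^4\ge(4/3)^{b/2}$. Since $b=\Omega(\log^{3/2}n)$, we conclude that $\log Q=\Omega(b)=\Omega(\sqrt{n/\epsilon})$.

Finally, consider a deterministic query-once approximation algorithm. No path from the start of its configuration graph queries a position twice, since some input would follow the path up to the first repeated query. Join every final configuration with output at most $\ell$ to a new sink. The result is a program of the kind just considered, which proves the space bound. ∎

### 4.4 Multiple Passes

**Proof of Theorem 4.** We first give the argument common to both parts. Take parameters as in (3), with $g$ as in Lemma 11 and $m(t+1)\le n$. Reserve the first and last $m$ positions for the separators. Suppose that among the other positions we can find $t$ disjoint *groups* of size $b$ with the following property:

$(\ast)$ In each pass, the $t$ groups are read within $t$ pairwise disjoint time intervals.

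Place the encoding of $z\in\Gamma^k$ on the union of the groups, from left to right, and put ones in all remaining positions. By Fact 8, Lemma 11 applies to this input.

For each group, fix the states at the start and end of its interval in each of the $R$ passes. The assignments to the group that produce these $R$ transitions form a patch. In total, this gives at most $t\cdot2^{2RS}$ patches.

The run on a flat $z$ determines one patch for each group. Only fixed entries are read outside the intervals. By induction over time, any sequence that fits these $t$ patches has the same states as $z$ at all interval boundaries. It thus produces the same output and is not $g$-steep. So the family is certifying, and Lemma 17 gives
$$2RS+\log t\ge\frac b2\log\frac43.\tag{4}$$

For part 1, use the parameters (1). List any $k$ unreserved positions in the order in which they are read, and cut the list into $t$ groups of size $b$. These groups satisfy $(\ast)$. By (2) and (4), $S=\Omega\big(\frac1R\sqrt{n/\epsilon}\big)$.

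For part 2, let $\alpha=1+\epsilon$, and set
$$b=\left\lfloor\frac{n^{1/(R+1)}}{1024R\alpha}\right\rfloor,\qquad T=8Rt.$$
Since $g\le2\alpha m$, we have $T\le256R\alpha m\le n^{1/(R+1)}$. Hence $mT^R\le n$, and in particular $m(t+1)\le n$.

Cut each pass into $T$ intervals of length at most $2n/T$. The *signature* of a position is the list of the $R$ intervals in which it is read. There are at most $T^R$ signatures.

Start with the $n-2m\ge n/2$ unreserved positions. Repeatedly choose a group of $b$ remaining positions with the same signature, and discard every position read in any of its $R$ intervals. Each round discards at most $2Rn/T=n/(4t)$ positions. So in each of the first $t$ rounds, at least $n/4$ positions remain, and some signature is shared by at least $n/(4T^R)\ge b$ of them.

The $t$ groups obtained in this way satisfy $(\ast)$. For constant $R$ and $\epsilon$, inequality (4) gives $S=\Omega(n^{1/(R+1)})$. ∎

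## References

[BGL+18] V. Braverman, E. Grigorescu, H. Lang, D. P. Woodruff, and S. Zhou. Nearly optimal distinct elements and heavy hitters on sliding windows. *APPROX/RANDOM*, 2018. arXiv:1805.00212.

[BRS93] A. Borodin, A. Razborov, and R. Smolensky. On lower bounds for read-$k$-times branching programs. *Computational Complexity*, 1993.

[CFH+21] K. Cheng, A. Farhadi, M. Hajiaghayi, Z. Jin, X. Li, A. Rubinstein, S. Seddighin, and Y. Zheng. Streaming and small space approximation algorithms for edit distance and longest common subsequence. *ICALP*, 2021.

[Cha12] A. Chakrabarti. A note on randomized streaming space bounds for the longest increasing subsequence problem. *Information Processing Letters*, 2012.

[EJ08] F. Ergün and H. Jowhari. On distance to monotonicity and longest increasing subsequence of a data stream. *SODA*, 2008.

[GG10] A. Gál and P. Gopalan. Lower bounds on streaming algorithms for approximating the length of the longest increasing subsequence. *SIAM Journal on Computing*, 2010.

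[GJKK07] P. Gopalan, T. S. Jayram, R. Krauthgamer, and R. Kumar. Estimating the sortedness of a data stream. *SODA*, 2007.

[GKSY26] A. Gál, G. Kol, R. R. Saxena, and H. Yu. Optimal white-box adversarial streaming lower bounds for approximating LIS length. *ITCS*, 2026.

[LZ23] X. Li and Y. Zheng. Streaming and query once space complexity of longest increasing subsequence. 2023. arXiv:2309.01208.

[MNSW95] P. B. Miltersen, N. Nisan, S. Safra, and A. Wigderson. On data structures and asymmetric communication complexity. *STOC*, 1995.

[SW07] X. Sun and D. P. Woodruff. The communication and streaming complexity of computing the longest common and increasing subsequences. *SODA*, 2007.
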